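\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Ramsey numbers with prescribed asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavez-Sign\'e, Piga and Sanhueza-Matamala showed that any function $f$ between $n$ and $R(K_n)$ is, up to a constant factor, the Ramsey number of a sequence of connected $n$-vertex graphs. We replace the constant factor by $1+o(1)$ whenever $4n/3\le f(n)\le 2^{o(\sqrt n)}$, where $4/3$ is best possible. Up to $2^{o(\sqrt n)}$, our results answer a question of those authors and prove a conjecture of Ahme and Scott. We also obtain the factor $4+o(1)$ up to $2^{o(n)}$ and, if disconnected graphs are allowed, exact equality up to $(\frac12-o(1))n\log_2 n$.

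In addition, we answer another of their questions by finding connected graphs whose $2$-colour Ramsey number is at most $2n$ and whose $3$-colour Ramsey number exceeds $n^{1.58}$.
\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$, let $R_r(G)$ be the least $N$ for which a monochromatic copy of $G$ appears however the edges of $K_N$ are coloured with $r$ colours. We abbreviate $R_2(G)$ to $R(G)$ and call it the \emph{Ramsey number} of $G$. If $G$ has $n$ vertices then $n\le R(G)\le R(K_n)$, and the upper end of this interval lies between $2^{n/2}$ and $4^n$ \cite{Erd47,ES35}. For connected graphs the lower end rises to $\lceil 4n/3\rceil-1$, by a theorem of Burr and Erd\H{o}s \cite{BE76}.

How densely do the Ramsey numbers of $n$-vertex graphs fill this interval? Pavez-Sign\'e, Piga and Sanhueza-Matamala \cite{PPS23} proved that for every $n\le a\le R(K_n)$ some connected $n$-vertex graph $G$ satisfies $a\le R(G)\le Ca$, where $C$ is an absolute constant. Ahme and Scott \cite{AS24} then showed that $G$ can be made $k$-connected, with a constant that depends on $k$. Both papers use the fact that adding a vertex to a clique or to a balanced biclique multiplies its Ramsey number by at most a constant, and so both lose a constant factor. The first paper asks whether this factor can be reduced to $1+o(1)$ for all $a\ge 4n/3$. The second conjectures that it can for all $a\ge n$, if $G$ is not required to be connected \cite[Conjecture~10]{AS24}.

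Our main result removes the constant factor for all $a$ up to $2^{o(\sqrt n)}$. Throughout, $\log$ is the logarithm to base $2$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all sufficiently large $n$. For every integer $a$ with $4n/3\le a\le R(K_n)$, there is a connected graph $G$ on $n$ vertices with
\[
a\le R(G)\le\left(1+C\min\left\{1,\frac{\log a\cdot\log(a/n)}{n}\right\}\right)a .
\]
Moreover, $G$ is $k$-connected for every positive integer $k\le\min\{\log(a/n),n/2\}$.
\end{theorem}

Thus, for every function $f$ with $4n/3\le f(n)\le 2^{o(\sqrt n)}$, there are connected $n$-vertex graphs $G_n$ with
\[R(G_n)=(1+o(1))f(n).\]
The relative error is $O(\log^2n/n)$ when $f$ grows polynomially, and the additive error is $O(\log n)$ when $f$ is linear.

Theorem~\ref{thm:main} also strengthens the result of \cite{AS24} all the way up to $R(K_n)$, since its constant does not depend on $k$, and $k$ may grow with $n$. A graph of minimum degree $k$ has Ramsey number at least $2^{k/2}$ (see, e.g., \cite{Wig}), so the connectivity has the best possible order when $a\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$.

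When $\log a$ has order $\sqrt n$ or more we do not obtain the factor $1+o(1)$, and there the question and the conjecture remain open. We can, however, give small explicit constants up to an exponential value of $a$.

\begin{theorem}\label{thm:four}
The graph in Theorem~\ref{thm:main} can be chosen so that $R(G)\le 5a$ if $a\le 2^{n/4}$, and $R(G)\le(4+o(1))a$ if $a=2^{o(n)}$.
\end{theorem}

It is also asked in \cite{PPS23} whether, for large $n$, \emph{every} integer in $[n,R(K_n)]$ is the Ramsey number of an $n$-vertex graph, and this is verified there for the integers up to about $3n/2$. Our next result extends that interval to one of superlinear length.

\begin{theorem}\label{thm:exact}
If $n$ is sufficiently large, then every integer $a$ with $n\le a\le\frac12n\log n-4n$ is the Ramsey number of a graph on $n$ vertices.
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:exact} prove the conjecture of Ahme and Scott for all functions with $n\le f(n)\le 2^{o(\sqrt n)}$.

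Finally, the unbalanced bicliques behind Theorem~\ref{thm:main} separate two colours from three. In response to a question of DeBiasio, connected graphs with $R_2=O(n\log n)$ and $R_3=\Omega(n\log^2n)$ were constructed in \cite{PPS23}. Connected graphs studied by Wigderson \cite{Wig} have $R_2=\Theta(n\log n)$ and $R_3\ge n^{1+c}$ for some $c>0$. The authors of \cite{PPS23} asked whether connected graphs can have linear $R_2$ and superlinear $R_3$. We show that they can.

\begin{theorem}\label{thm:colours}
For all sufficiently large $n$, there is a connected graph $G$ on $n$ vertices with $R_2(G)\le 2n$ and $R_3(G)\ge n^{\log 3}/\log^2n$.
\end{theorem}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:four}}

In this section $n$ is sufficiently large, and we write $B_t=K_{t,n-t}$ for $1\le t\le n/2$. We shall interpolate between $R(B_{t-1})$ and $R(B_t)$ by adding one edge at a time. An approach through single edges was proposed in \cite{AS24}.

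Two known results deal with the ends of the range. The first is the vertex deletion lemma of Conlon, Fox and Sudakov \cite[Lemma~5.5]{CFS20}, on which \cite{PPS23} and \cite{AS24} also rely.

\begin{lemma}[\cite{CFS20}]\label{lem:cfs}
There is a constant $C_0$ such that $R(H)\le C_0R(H-v)$ for every graph $H$ of edge density at least $1/2$ and every vertex $v$ of $H$.
\end{lemma}

The second concerns \emph{brooms}. Their Ramsey numbers were estimated by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS82} and determined by Yu and Li \cite{YL16}. The following bounds suffice for us.

\begin{lemma}[\cite{EFRS82,YL16}]\label{lem:broom}
Let $5\le\ell\le 2(n-1)/3$, and let $G$ be the tree obtained by attaching $n-\ell$ leaves to one end of a path with $\ell$ vertices. Then $2n-\ell-2\le R(G)\le 2n-\ell$.
\end{lemma}

For a set $T$ of vertices in an edge-coloured complete graph, let $N_c(T)$ be the set of vertices outside $T$ that are joined to all of $T$ in colour $c$. We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54} in the following form.

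\begin{lemma}\label{lem:avg}
Let $W$ be a set of at least $t$ vertices in an edge-coloured $K_N$. Suppose that the vertices of $W$ have, on average, at least $pN$ neighbours of colour $c$ in $K_N$, where $p\ge (t-1)/|W|$. Then some $t$-set $T\subseteq W$ satisfies
\[|N_c(T)|\ge N\left(p-\frac{t-1}{|W|}\right)^t.\]
\end{lemma}

\begin{proof}
Choose $T$ uniformly at random. A vertex $x$ with $p_x|W|$ neighbours of colour $c$ in $W$ belongs to $N_c(T)$ with probability at least $\max\{0,p_x-(t-1)/|W|\}^t$. This is a convex non-decreasing function of $p_x$, and the mean of $p_x$ over all $N$ vertices is at least $p$. The lemma follows from Jensen's inequality.
\end{proof}

We also need standard estimates for bicliques (compare Chung and Graham \cite{CG75}).

\begin{lemma}\label{lem:biclique}
For all $r\ge2$ and $s,m\ge1$, we have
\[
R_r(K_{s,m})>\frac{s+m}{2e}\,r^{(sm-1)/(s+m)}
\qquad\text{and}\qquad
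R(K_{s,m})\le 2^s(s+m).
\]
\end{lemma}

\begin{proof}
Put $v=s+m$. Since $s!\,m!\ge v!/2^v>(v/2e)^v$, the expected number of monochromatic copies of $K_{s,m}$ in a uniformly random $r$-colouring of $K_N$ is less than $(2eN/v)^vr^{1-sm}$. This gives the first bound.

For the second, colour $K_N$ with two colours, where $N=2^sv$. Apply Lemma~\ref{lem:avg} to the whole vertex set and the more frequent colour $c$, with $p=(N-1)/(2N)$. We obtain an $s$-set $S$ with
\[
|N_c(S)|\ge N\left(\frac12-\frac sN\right)^s\ge v\left(1-\frac{2s^2}{N}\right)=v-\frac{2s^2}{2^s}\ge v-s=m.\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eq:B}
\frac n6\,2^{t(1-t/n)}\le R(B_t)\le 2^tn .
\end{equation}
If $2\le t\le n/2$ and $a\ge R(B_{t-1})$, then the lower bound gives $t\le 2\log(6a/n)+1$. Hence
\begin{equation}\label{eq:t}
t\le 9\log(a/n)\qquad\text{whenever } a\ge\max\{2n,R(B_{t-1})\}.
\end{equation}

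We now define the interpolating graphs. For $2\le t\le n/2$ and $1\le m\le n-t$, pick a vertex of $B_t$ in the class of size $t$, and delete all but $m$ of the edges at that vertex. Call the resulting graph $B_{t,m}$, so that $B_{t,n-t}=B_t$. It consists of $K_{t-1,n-t}$ and one further vertex of degree $m$, and it is therefore $\min\{t-1,m\}$-connected.

The next lemma is the key step. In a colouring that avoids $B_{t,m+1}$, every monochromatic $B_{t,m}$ uses the whole common neighbourhood of its class of size $t$. All these copies can therefore be destroyed by deleting a transversal of the neighbourhoods, and the usual random choice provides a small one.

\begin{lemma}\label{lem:edge}
Let $2\le t\le n/2$ and $1\le m<n-t$, and put $M=R(B_{t,m+1})$. Then
\[M-R(B_{t,m})\le 1+\frac{tM\ln M}{m}.\]
\end{lemma}

\begin{proof}
Let $N=M-1$, and fix a red-blue colouring of $K_N$ with no monochromatic $B_{t,m+1}$. Given a $t$-set $T$ and a colour $c$, call the pair $(T,c)$ \emph{eligible} if, for some $u\in T$, at least $n-t$ vertices outside $T$ are joined to all of $T\setminus\{u\}$ in colour $c$. Every vertex of $N_c(T)$ is of this kind. So, for $1\le j\le n-t$, there is a copy of $B_{t,j}$ in colour $c$ with $T$ as its class of size $t$ if and only if $(T,c)$ is eligible and $|N_c(T)|\ge j$. In particular, $|N_c(T)|\le m$ for every eligible pair.

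Let $\mathcal F$ consist of the sets $N_c(T)$ for which $(T,c)$ is eligible and $|N_c(T)|=m$. Then $|\mathcal F|\le2\binom Nt\le N^t$. Choose $d=\lfloor (tN\ln N)/m\rfloor+1$ vertices independently and uniformly at random. A given member of $\mathcal F$ contains none of them with probability
\[(1-m/N)^d\le e^{-md/N}<N^{-t}.\]
Hence some set $D$ of at most $d$ vertices meets every member of $\mathcal F$.

A monochromatic $B_{t,m}$ disjoint from $D$ would give an eligible pair $(T,c)$ with $|N_c(T)\setminus D|\ge m$. As $|N_c(T)|\le m$, the set $N_c(T)$ would then be a member of $\mathcal F$ that misses $D$. So there is no such copy, and $R(B_{t,m})\ge N-|D|+1\ge M-d$.
\end{proof}

Lemma~\ref{lem:edge} is useful only when $m$ is large. The following lemma allows us to start the interpolation with $m$ linear in $n$.

\begin{lemma}\label{lem:start}
If $2\le t\le n/100$ and $m_0=\lceil n/100\rceil$, then
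\[R(B_{t,m_0})\le\max\{2n,R(B_{t-1})\}.\]
\end{lemma}

\begin{proof}
Let $N=\max\{2n,R(B_{t-1})\}$, and take any red-blue colouring of $K_N$. By symmetry we may suppose that it contains a red $B_{t-1}$, with classes $S$ and $Y$ of sizes $t-1$ and $n-t+1$.

Suppose that some $u\notin S$ has at least $m_0$ red neighbours in $Y$. Choose a set of $n-t$ vertices of $Y\setminus\{u\}$ that includes $m_0$ of these neighbours. This set and $S\cup\{u\}$ are the classes of a red $B_{t,m_0}$.

Otherwise, every vertex outside $S$ has at least $|Y|-m_0$ blue neighbours in $Y$. The average blue degree of the vertices of $Y$ is then at least
\[(N-t)(1-m_0/|Y|)\ge0.97N.\]
Since $(t-1)/|Y|\le0.02$, Lemma~\ref{lem:avg} gives a $t$-set $T\subseteq Y$ with
\[|N_{\mathrm{blue}}(T)|\ge0.95^tN\ge2^{-t/9}N\ge n,\]
where the last inequality is \eqref{eq:t} with $a=N$. So there is a blue $B_t$, and it contains $B_{t,m_0}$.
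\end{proof}

For larger $t$ we compare $B_t$ and $B_{t-1}$ directly. As in \cite{CFS20,Wig}, we pass to the intersection of a red and a blue neighbourhood, which we find by the count of two-coloured paths due to Kam\v{c}ev and M\"uyesser (see \cite{Wig}). The constant is small because \eqref{eq:B} forces almost all vertices to have fairly balanced degrees.

\begin{lemma}\label{lem:ratio}
Let $n^{1/3}\le t\le n/2$ and $q=2^{t/n-1}$. Then, uniformly in $t$ as $n\to\infty$,
\[R(B_t)\le\left(\frac1{q(1-q)}+o(1)\right)R(B_{t-1}).\]
In particular, $R(B_t)\le5R(B_{t-1})$.
\end{lemma}

\begin{proof}
Let $N=R(B_t)-1$, and fix a red-blue colouring of $K_N$ with no monochromatic $B_t$. Note that $1/2\le q\le1/\sqrt2$. By \eqref{eq:B} we have $N\ge nq^{-t}/7$, and so $n^2=o(N)$. Put $p=7^{1/t}q+1/n=q+o(1)$.

If $n^2$ vertices had degree at least $pN$ in the same colour $c$, then Lemma~\ref{lem:avg} would give a $t$-set $T$ with $|N_c(T)|\ge 7q^tN\ge n$, and hence a monochromatic $B_t$. So all but at most $2n^2$ vertices have both their red and their blue degree below $pN$. These two degrees sum to $N-1$, so their product is at least $(q(1-q)-o(1))N^2$.

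There are thus at least $(q(1-q)-o(1))N^3$ triples $(u,v,x)$ with $ux$ red and $vx$ blue. For some $u$ and $v$, the set $X=N_{\mathrm{red}}(\{u\})\cap N_{\mathrm{blue}}(\{v\})$ therefore has size at least $(q(1-q)-o(1))N$. A monochromatic $B_{t-1}$ in $X$, together with $u$ or $v$, would contain a monochromatic $B_t$. Hence $|X|<R(B_{t-1})$, which proves the first assertion. The second follows from $1/(q(1-q))\le2+2\sqrt2<5$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:four}]
Write $\eta=\log a\cdot\log(a/n)/n$ and $h=\lfloor n/2\rfloor$. By \eqref{eq:B} we have $R(B_h)>2^{n/4}$, so Theorem~\ref{thm:four} concerns only the first two of the following three cases.

\medskip
\noindent\emph{Case 1: $2n\le a<R(B_h)$.}
Let $t$ be least with $R(B_t)>a$. Since $R(B_1)\le2n$, we have $2\le t\le h$ and $R(B_{t-1})\le a$. By \eqref{eq:B} and \eqref{eq:t},
\begin{equation}\label{eq:range}
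\log(a/n)<t\le9\log(a/n).
\end{equation}
In particular, any $(t-1)$-connected graph has the connectivity we need.

Suppose first that $\eta\le10^{-5}$. Then $t\le9\sqrt{\eta n}\le n/100$, so Lemma~\ref{lem:start} gives $R(B_{t,m_0})\le a<R(B_{t,n-t})$. There is therefore an $m$ with $m_0\le m<n-t$ and
\[R(B_{t,m})\le a<R(B_{t,m+1}).\]
Let $G=B_{t,m+1}$, which is $(t-1)$-connected because $m\ge t$. By \eqref{eq:B} and \eqref{eq:range}, we have $\ln R(G)\le t+\log n\le9\log a$. Using $m\ge n/100$ and \eqref{eq:range} in Lemma~\ref{lem:edge}, we get
\[R(G)\le a+1+8100\,\eta R(G).\]
Since $\eta a\ge1$ and $\eta\le10^{-5}$, it follows that
\begin{equation}\label{eq:fine}
a<R(G)\le\frac{1+\eta}{1-8100\eta}\,a\le(1+10^4\eta)a.
\end{equation}
The right-hand side is at most $1.1a$, so $G$ satisfies both theorems.

Suppose now that $\eta>10^{-5}$. Then $t+\log n>\log a>\sqrt{10^{-5}n}$, and so $t\ge n^{1/3}$. Let $G=B_t$, which is $t$-connected. Lemma~\ref{lem:ratio} gives $a<R(G)\le5a$, which is enough for Theorem~\ref{thm:main} if $C\ge4\cdot10^5$. If $a=2^{o(n)}$, then $t=o(n)$ by \eqref{eq:range}. In that case $q=1/2+o(1)$ in Lemma~\ref{lem:ratio}, and $R(G)\le(4+o(1))a$.

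\medskip
\noindent\emph{Case 2: $4n/3\le a<2n$.}
Here $\eta a\ge\frac12\log n$ and $\log(a/n)<1$, so it suffices to find a connected graph with $a\le R(G)\le a+O(\log n)$. If $a\le2n-7$, then the broom of Lemma~\ref{lem:broom} with $\ell=2n-a-2$ satisfies $a\le R(G)\le a+2$. Otherwise, take the graph that Case~1 provides for the value $2n$. By \eqref{eq:fine}, its Ramsey number lies between $2n$ and $2n+O(\log n)$.

\medskip
\noindent\emph{Case 3: $R(B_h)\le a\le R(K_n)$.}
Here $\eta\ge1$. Add edges one at a time to form a chain $B_h=H_0\subset H_1\subset\dots\subset K_n$. Every $H_i$ is $h$-connected and has density at least $1/2$. Deleting an end of the new edge from $H_{i+1}$ leaves a subgraph of $H_i$, so $R(H_{i+1})\le C_0R(H_i)$ by Lemma~\ref{lem:cfs}. The first graph $G$ in the chain with $R(G)\ge a$ therefore satisfies $R(G)\le C_0a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

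Let $R(H,F)$ be the least $N$ such that every red-blue colouring of $K_N$ contains a red $H$ or a blue $F$. We shall choose $H$ and $F$ so that this number is known exactly and equals the Ramsey number of their disjoint union.

Write $P_m$ for the path with $m$ vertices, and $\sigma(F)$ for the smallest possible size of a colour class in a proper $\chi(F)$-colouring of $F$. We use the following theorem of Pokrovskiy and Sudakov.

\begin{lemma}[\cite{PS17}]\label{lem:good}
If $m\ge4|V(F)|$, then $R(P_m,F)=(\chi(F)-1)(m-1)+\sigma(F)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $t=\lfloor\frac12\log n\rfloor-1$, and write $a=(t-1)(m-1)+j$ with $1\le j\le t-1$. Let $F$ be the disjoint union of $j$ copies of $K_t$, so that $\chi(F)=t$, $\sigma(F)=j$ and $|V(F)|\le t^2$. Since $n\le a\le(t-2)n$ and $n$ is large, we have $4t^2\le m\le n-t^2$. By Lemma~\ref{lem:good}, $R(P_m,F)=a$.

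Let $G$ be the disjoint union of $P_m$, $F$ and $n-m-jt$ isolated vertices. A colouring with no red $P_m$ and no blue $F$ has no monochromatic $G$, so $R(G)\ge a$.

For the upper bound, recall that $R(P_m)\le3m/2$ \cite{GG67}. Greedily choosing $2j-1$ disjoint monochromatic copies of $K_t$ shows that $R(F)\le4^t+2t^2\le n/3$. As $m\le a/(t-1)+1$, we obtain
\[a-2m\ge R(F)\qquad\text{and}\qquad a-|V(F)|\ge R(P_m).\]
Take any red-blue colouring of $K_a$. Because $a\ge n$, we need only find disjoint copies of $P_m$ and $F$ of the same colour. If both colours contain $P_m$, then delete one copy of each colour. What remains contains a monochromatic $F$, and we are done. Otherwise we may suppose that there is no red $P_m$, so there is a blue $F$. The vertices outside this copy span a monochromatic $P_m$, which has to be blue.
\end{proof}

\section{Proof of Theorem~\ref{thm:colours}}

We take an unbalanced biclique whose $2$-colour Ramsey number has order $n$, and enlarge it to $n$ vertices by adding leaves.

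\begin{proof}[Proof of Theorem~\ref{thm:colours}]
Let $m=\lceil\log^2n\rceil$ and $s=\lfloor\log(n/m)\rfloor$. Form $G$ from $K_{s,m}$ by attaching $n-s-m$ leaves to one vertex in the class of size $s$.

In a red-blue colouring of $K_{2n}$, every vertex has degree at least $n$ in some colour. So we may suppose that there is a set $W$ of $n$ vertices, each of red degree at least $n$. By Lemma~\ref{lem:avg}, some $s$-set $S\subseteq W$ satisfies
\[|N_{\mathrm{red}}(S)|\ge2n\left(\frac12-\frac sn\right)^s\ge\frac n{2^s}\ge m.\]
This gives a red $K_{s,m}$. Any vertex of $S$ has at least $n-s-m$ red neighbours outside this copy, so there is a red $G$. Hence $R_2(G)\le2n$.

Since $m\ge s^2$, we have $(sm-1)/(s+m)\ge s-1$. Lemma~\ref{lem:biclique} now gives
\[
R_3(G)\ge R_3(K_{s,m})\ge\frac{m}{2e}\,3^{s-1}=\Omega\left(\frac{n^{\log3}}{(\log n)^{2\log3-2}}\right),
\]
and the theorem follows because $2\log3-2<2$.
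\end{proof}

\section{Concluding remarks}

\subsection{Larger values}
The restriction to $a\le2^{o(\sqrt n)}$ comes from the union bound in Lemma~\ref{lem:edge}. There may be about $a^t$ sets to meet, with $t$ of order $\log a$, while a random $\varepsilon$-fraction of the vertices misses each of them with probability $e^{-\Theta(\varepsilon n)}$. It would be interesting to know whether the same graphs work beyond this point.

\begin{question}
Is $R(B_{t,m+1})=(1+o(1))R(B_{t,m})$ whenever $t=o(n)$ and $n/100\le m<n-t$?
\end{question}

By Lemma~\ref{lem:start}, a positive answer would replace $4+o(1)$ by $1+o(1)$ in Theorem~\ref{thm:four}.

\subsection{The top of the interval}
Every non-complete graph on $n$ vertices is a subgraph of $K_n-e$. The full conjecture of Ahme and Scott therefore implies that $R(K_n-e)=(1-o(1))R(K_n)$. The off-diagonal analogue of this statement is false. For fixed $s\ge3$, Brada\v{c} \cite{Bra26} proved that $R(K_s,K_\ell)\ge\ell^{s-1-o(1)}$. On the other hand, the Erd\H{o}s--Szekeres recursion, started from $R(K_3-e,K_\ell)=2\ell-1$, gives $R(K_s-e,K_\ell)=O(\ell^{s-2})$.

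\subsection{Exact values}
The graphs in Theorem~\ref{thm:exact} are disconnected, and for connected graphs with linear Ramsey number Theorem~\ref{thm:main} leaves an additive error of $O(\log n)$. The following special case of the question in \cite{PPS23} is a natural next step.

\begin{question}
Given $K>4/3$ and sufficiently large $n$, is every integer in $[4n/3,Kn]$ the Ramsey number of a connected graph on $n$ vertices?
\end{question}

\end{document}
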